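\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{claim}{Claim}
\title{A Short Proof of the 1.559 Bound for Degree-3 Spanning Trees in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Abstract}

Zbarsky showed that every finite set in a Euclidean space has a spanning tree of maximum degree at most 3 whose weight is within a factor 1.559 of the minimum spanning tree. He derived this from a theorem about paths:

For any point $v$ and any finite set of further points, some path starting at $v$ visits them all and has length at most 1.559 times their total distance from $v$.

We give a short proof that can be checked by hand. A single random path, whose expected length has a bound in closed form, replaces the numerical tables and the linear program of the original argument. The tree can still be computed from a minimum spanning tree in linear time.

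\section{Introduction}

In a Euclidean space of high dimension, a minimum spanning tree (MST) can have vertices of very large degree. Finding the lightest spanning tree with all degrees at most 3 is NP-hard even in the plane \cite{PV}, but one can ask how its weight compares with that of the MST. Write $\tau_3^\infty$ for the supremum of the ratio of these two weights over all finite point sets in all dimensions.

Khuller, Raghavachari, and Young \cite{KRY} proved $\tau_3^\infty\le 5/3$, and Chan \cite{Chan} lowered this to $2\sqrt6/3\approx1.633$. Zbarsky \cite{Zbarsky} then obtained $1.447\le\tau_3^\infty\le1.559$. His upper bound applies an inequality of Young \cite{Young} with seventeen numerically computed weight vectors, and concludes from the infeasibility of a linear program in twelve variables. Recently Han, Ismailescu, and Kim \cite{HIK} reached 1.514. Their proof divides the possible distances into eight regions, each with its own weight vector, and makes 29 numerical comparisons.

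Each of these upper bounds is really a bound on the worst-case cost $r$ of turning a star into a path that starts at its center. The passage from paths to trees, due to \cite{KRY}, has two steps:
\begin{enumerate}
\item Choose a root for the MST.
\item At every vertex $v$, replace the edges from $v$ to its children by a path that starts at $v$ and visits those children.
\end{enumerate}
The graph stays connected and keeps its number of edges, so it is a spanning tree. A vertex meets at most two edges of its parent's path and one edge of its own. The replaced stars partition the MST, so $\tau_3^\infty\le r$.

We give a simpler proof that $r\le1.559$; we do not recover the smaller constant of \cite{HIK}. From Zbarsky we take the plan of removing a block of farthest points of variable size, averaging over paths through it, and using Young's inequality. Moving points radially goes back to \cite{KRY,Chan}. As in \cite{HIK}, we equalize only the three largest distances, apply Young's inequality with the others left unequal, and finish by convexity.

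The new ingredient is the random path. Its edge probabilities factor as products, so that the weights $1,1,2,\ldots,2$ in Young's inequality serve for every block size, and one threshold is enough to select the block. The induction also becomes simpler. The proofs in \cite{Zbarsky,HIK} maintain two paths with prescribed last points, whereas our inductive hypothesis is the theorem itself.

Section \ref{sec:prelim} defines $r$ and proves the inequality we need. The upper bound is proved in Sections \ref{sec:upper} and \ref{sec:choice} and made algorithmic in Section \ref{sec:alg}. Section \ref{sec:lower}, which is independent of the rest, recalls Zbarsky's lower bound.

\section{Preliminaries}\label{sec:prelim}

Place $v$ at the origin, and let $a_1,\ldots,a_m$ be points, not necessarily distinct, with norms $d_1\ge\cdots\ge d_m$. Put $S=d_1+\cdots+d_m$, and let $L$ be the least length of a path that starts at $v$ and visits each $a_i$ once. Then $r$ is the least constant such that $L\le rS$ always holds.

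We use the elementary half of Young's result \cite[Lemma 1]{Young}. For points $a_i$, numbers $p_{ij}\ge0$ and weights $x_i>0$,
\begin{equation}\label{eq:young}
\Bigl(\sum_{i<j}p_{ij}|a_i-a_j|\Bigr)^2\le
\Bigl(\sum_{i<j}\frac{p_{ij}^2}{x_ix_j}\Bigr)
\Bigl(\sum_i x_i\Bigr)\Bigl(\sum_i x_i|a_i|^2\Bigr).
\end{equation}
Indeed, by Cauchy--Schwarz the left side is at most the first factor on the right times
\[
\sum_{i<j}x_ix_j|a_i-a_j|^2
=\Bigl(\sum_i x_i\Bigr)\Bigl(\sum_i x_i|a_i|^2\Bigr)-\Bigl|\sum_i x_ia_i\Bigr|^2 .
\]

\section{Proof of the upper bound on $r$}\label{sec:upper}

Set $r^*=1.5588$.

\begin{claim}\label{claim}
For all points $a_1,\ldots,a_m$ in any Euclidean space, $L\le r^*S$.
\end{claim}

We use induction on $m$. Points equal to $v$ can be visited first at no cost, so assume that there are none. The cases $m\le1$ are trivial. For $m=2$, the path $v,a_2,a_1$ has length at most $d_1+2d_2\le\frac32S$.

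Now let $m\ge3$, and scale so that $d_3=1$. In Section \ref{sec:choice} we will choose an index $n$ with $3\le n\le m$. By induction, some path from $v$ through $a_{n+1},\ldots,a_m$ has length at most $r^*(d_{n+1}+\cdots+d_m)$. Call its last point $b$, so that $b=v$ if $n=m$. It is enough to continue from $b$ through $a_1,\ldots,a_n$ along a random path whose expected length $E$ satisfies
\begin{equation}\label{eq:goal}
E\le r^*(d_1+\cdots+d_n).
\end{equation}

\subsection{The random path for a given $n$}

Form a path by listing $a_2,\ldots,a_n$ in uniformly random order and putting $a_1$ last. With probability $1/(2n-1)$, join $b$ to the end $a_1$. Otherwise join $b$ to the other end.

Write $a_0=b$, and let $p_{ij}$ be the probability that $a_ia_j$ is an edge. The probability that $a_1$ is adjacent to a given one of $a_2,\ldots,a_n$ is $1/(n-1)$, and two given points among $a_2,\ldots,a_n$ are adjacent with probability $2/(n-1)$. Each of $a_2,\ldots,a_n$ is joined to $b$ with probability $2/(2n-1)$. With the weights
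\[
x_0=x_1=1,\qquad x_2=\cdots=x_n=2,
\]
all of this can be written as
\[
p_{ij}=\frac{x_ix_j}{2n-2}\quad(1\le i<j\le n),
\qquad
p_{0j}=\frac{x_0x_j}{2n-1}\quad(1\le j\le n).
\]
Counting edges shows that the first group of probabilities sums to $n-1$ and the second to 1. Hence
\[
\sum_{i<j}\frac{p_{ij}^2}{x_ix_j}=\frac{n-1}{2n-2}+\frac1{2n-1}=\frac12+\frac1{2n-1}.
\]
Since the weights sum to $2n$, inequality \eqref{eq:young} gives
\begin{equation}\label{eq:key}
E^2\le\Bigl(n+1+\frac1{2n-1}\Bigr)\Bigl(|b|^2+d_1^2+2\sum_{i=2}^n d_i^2\Bigr).
\end{equation}

\subsection{Reduction to $d_1=d_2=1$}\label{sec:move}

The expected degrees of $a_1$ and $a_2$ in the random path are
\[
\delta_1=1+\frac1{2n-1},\qquad \delta_2=2-\frac1{(2n-1)(n-1)}.
\]
Thus $\delta_1\le1.2<r^*$. Also
\[
\delta_1+\delta_2=3+\frac{n-2}{(2n-1)(n-1)}\le3.1<2r^*,
\]
because $(2n-1)(n-1)-10(n-2)=(n-3)(2n-7)\ge0$ for integers $n\ge3$.

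Move $a_1$ and $a_2$ radially inward to the unit sphere. By the triangle inequality, $E$ falls by at most
\[
\delta_1(d_1-1)+\delta_2(d_2-1)
=\delta_1(d_1-d_2)+(\delta_1+\delta_2)(d_2-1)
\le r^*(d_1+d_2-2).
\]
The right side of \eqref{eq:goal} falls by exactly $r^*(d_1+d_2-2)$. So it suffices to prove \eqref{eq:goal} when $d_1=d_2=d_3=1$.

\section{The choice of $n$}\label{sec:choice}

Let $\theta=5/11$, and let $n$ be the largest index with $d_n\ge\theta$. Then $n\ge3$ and $|b|\le\theta$.

If $n=3$, then \eqref{eq:key} gives
\[
E^2\le\frac{21}5(5+\theta^2)=\frac{2646}{121}<21.868<(3r^*)^2,
\]
which is \eqref{eq:goal}.

If $n\ge4$, the first factor in \eqref{eq:key} is at most $n+\frac87$, and the second equals $5+|b|^2+2\sum_{i=4}^nd_i^2$. Their geometric mean is at most their arithmetic mean, so
\begin{equation}\label{eq:amgm}
E\le\frac{32}7+\frac{|b|^2}2+\sum_{i=4}^n\Bigl(d_i^2+\frac12\Bigr).
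\end{equation}
The first two terms total at most $\frac{32}7+\frac{\theta^2}2<4.675<3r^*$. The convex function $t+\frac1{2t}$ equals $\frac{171}{110}<1.555$ at $t=\theta$ and $1.5$ at $t=1$. Therefore $t^2+\frac12\le r^*t$ on $[\theta,1]$, and the $i$th summand in \eqref{eq:amgm} is at most $r^*d_i$. This proves \eqref{eq:goal}, and with it Claim \ref{claim}. In particular, $\tau_3^\infty\le r<1.559$. \qed

\section{Algorithm}\label{sec:alg}

We count arithmetic operations on numbers and points, including distance evaluations, as single steps. It suffices to find a path of length at most $1.559S$ in $O(m)$ steps, since doing so for every star of the rooted MST then takes linear time in total.

First we bound the size of a block. If the rule of Section \ref{sec:choice} gives $n>10$, use $n=10$ instead. Section \ref{sec:move} and inequality \eqref{eq:amgm} still apply, and $d_4,\ldots,d_{10}\in[\theta,1]$. Now $|b|^2\le d_{10}^2\le\frac17\sum_{i=4}^{10}d_i^2$, so
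\[
E\le\frac{32}7+\frac{\theta^2}2+\sum_{i=4}^{10}\Bigl(d_i^2+\frac12+\frac{d_i^2-\theta^2}{14}\Bigr).
\]
The summand is convex in $d_i$, has the same value as before at $d_i=\theta$, and is less than $1.557$ at $d_i=1$. It is therefore at most $r^*d_i$, and \eqref{eq:goal} again holds.

Suppose the points are sorted by norm. One pass, from the outside in, splits the nonzero points into blocks of size at most 10 and a remainder of at most two points. Start the path with the points equal to $v$ and the remainder, as in Section \ref{sec:upper}. Then append the blocks from the inside out, trying all orders of each block and keeping the shortest continuation. This takes $O(m)$ steps, and by \eqref{eq:goal} the length is at most $r^*S$.

To sort in linear time, we round first. Assume $S>0$, put $h=S/(10^4m)$, and move each point toward $v$ by less than $h$ so that its norm becomes an integer multiple of $h$. These integers sum to at most $10^4m$, so they can be found and bucket sorted in $O(m)$ steps. Build the path for the moved points. Returning them to their places adds at most $2mh$ to its length, for a total of at most $(r^*+0.0002)S=1.559S$.

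\section{Lower bound on $\tau_3^\infty$}\label{sec:lower}

For completeness we include the bound $\tau_3^\infty>1.447$. The example and the counting argument are Zbarsky's \cite{Zbarsky}, written here in different coordinates and with a rounded parameter.

Split the standard basis of $\mathbb R^{7N}$ into $N$ groups of seven. For each group, call $0.118$ times the sum of its vectors the \emph{hub} of the group. The point set consists of the origin, the $N$ hubs and the $7N$ basis vectors. A hub has norm between $0.3121$ and $0.3122$. Its distance from a vector of its own group is between $0.9281$ and $0.9282$, its distance from any other basis vector exceeds 1, and its distance from another hub exceeds $0.4414$. Joining each hub to the origin and to its group shows that the MST has weight at most $(0.3122+7\cdot0.9282)N=6.8096N$.

Give the origin charge 0, each hub charge $0.2207$, and each basis vector charge $0.7071$. The distance between two points is at least the sum of their charges. A spanning tree has $16N$ edge ends. If its degrees are at most 3, then at most 3 of these ends are at the origin and at most $3N$ are at hubs. Its weight is therefore at least
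\[
0.2207\cdot3N+0.7071(13N-3)>9.8544N-3.
\]
Letting $N\to\infty$ gives $\tau_3^\infty\ge9.8544/6.8096>1.447$.

\end{document}
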